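\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{\mathrm i}
\newcommand{\SL}{S_{\rm L}^0}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\fm}{\mathfrak m}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\Re}{\operatorname{Re}}

\title{The Schwarzian variation of the Liouville anomaly:\\ all genera and arbitrary boundaries}
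\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wu and Xu showed that the scalar term in the boundary variation of a Liouville amplitude is a Schwarzian contour integral. Their formula is infinitesimal. It concerns analytic surfaces of genus zero and vector fields holomorphic on the whole surface. We remove these restrictions. In every genus and for every boundary vector field, the Schwarzian has to be taken relative to the Fuchsian projective connection. We then integrate the formula, for boundaries with no regularity at all. Under a finite quasiconformal deformation, the anomaly changes by the Schwarzian term plus a real analytic remainder. The remainder is bounded by the squared hyperbolic $L^2$ norm of the Beltrami differential, uniformly in the genus and in the roughness of the boundary. The $L^2$ norm is optimal, and so is the dependence of the bound on the shortest compressible geodesic. The complex Hessian of the remainder is a difference of Weil--Petersson metrics.
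\end{abstract}
\tableofcontents

\section{Introduction}

Liouville conformal field theory has a probabilistic construction on all compact Riemann surfaces~\cite{DKRV,GRV}. Its amplitudes on surfaces with parametrized boundary satisfy Segal's sewing axioms~\cite{GKRV}. When a vector field moves the boundary, an amplitude changes by a Virasoro operator and by a scalar~\cite{BGKR}. The scalar is a derivative of the anomaly functional
\[
 \SL(\Sigma,g,e^\omega g):=\frac1{96\pi}\int_\Sigma\bigl(|d\omega|_g^2+2K_g\omega\bigr)\,dv_g ,
\]
where $K_g$ is the scalar curvature. Wu and Xu~\cite[Theorem~1.1]{WX} expressed it through Schwarzian derivatives under four assumptions: the genus is zero, the vector field is holomorphic on all of $\Sigma$, the deformation is infinitesimal, and the boundary is analytic. Theorem~\ref{thm:contour} removes the first two. Theorem~\ref{thm:main}, our main result, removes all four.

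\textbf{1. Schwarzian variation in every genus.}
Let $(\Sigma,g,\boldsymbol\zeta)$ be an admissible surface with $b\ge1$ incoming boundary circles and filling $(\widehat\Sigma,\widehat g)$; see Section~\ref{sec:prelim}. Let $v$ be a vector field which is holomorphic near $\partial\Sigma$. Denote its flow by $f_t^v$ and its modes by $\zeta_j^*v=-\sum_n[v_j]_nw^{n+1}\partial_w$. Let $\Sigma_t^v\subset\widehat\Sigma$ be the surface with boundary $f_t^v\circ\boldsymbol\zeta$, and put
\[
 \mathcal D_vF:=\tfrac12\bigl(\partial_tF(\Sigma_t^v)-\ii\,\partial_tF(\Sigma_t^{\ii v})\bigr)\big|_{t=0}.
\]
In general the conformal type of $\Sigma^v_t$ varies, and there is no preferred admissible metric $g_t$ on it. We compensate for this with the complete hyperbolic metric $\rho_\Sigma=e^ug$ of the interior, through the convergent integral
\begin{equation}\label{eq:R}
 \cR(\Sigma,g):=\frac1{96\pi}\int_\Sigma\bigl(|du|_g^2-4e^u+2K_gu\bigr)\,dv_g .
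\end{equation}
For a metric $h=e^\sigma|dz|^2$ we write $T_h:=\partial_z^2\sigma-\frac12(\partial_z\sigma)^2$. Thus $T_{\rho_\Sigma}$ is the Fuchsian projective connection of $\Sigma$.

\begin{theorem}[Schwarzian variation in every genus]\label{thm:contour}
Let $\Sigma$ have arbitrary genus, and let $v$ be holomorphic near $\partial\Sigma$. For any smooth families of admissible metrics $g_t$ with $g_0=g$,
\begin{equation}\label{eq:contour}
 \mathcal D_v\Bigl(\SL(\Sigma_t,g_t,\widehat g)-\cR(\Sigma_t,g_t)\Bigr)-\frac1{24}\sum_{j=1}^b[v_j]_0
 =\frac{\ii}{24\pi}\sum_{j=1}^b\oint_{\partial_j\Sigma}v\,\bigl(S_{\zeta_j^{-1}}-T_{\rho_\Sigma}\bigr)\,dz ,
\end{equation}
where $\partial_j\Sigma$ is oriented by $\zeta_j$.
\end{theorem}

If $v$ is holomorphic on all of $\Sigma$ and $g_t=(f_t^v)_*g$, then $\cR$ is constant in $t$. If moreover $\Sigma\subset\C$, then $vT_{\rho_\Sigma}dz$ is holomorphic on $\Sigma$, and its boundary integral vanishes. This gives back the theorem of Wu and Xu.

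\textbf{2. Finite deformations of arbitrary boundaries.}
A \emph{configuration} is a pair $(X,\Omega)$. Here $X$ is a closed Riemann surface, and $\Omega\subset X$ is an open set with finitely many components, each conformally equivalent to the interior of a compact surface with non-empty boundary. For example, $\Omega$ may be the complement of finitely many disjoint Jordan curves, even of positive area. Let $\rho_X$ be a metric of scalar curvature $2$, $0$ or $-2$ on $X$, and let $\rho=\rho_\Omega$ be the complete hyperbolic metric of $\Omega$. The \emph{Schwarzian} of the configuration is the holomorphic quadratic differential
\[
 \Phi:=T_{\rho_X}-T_{\rho_\Omega}\qquad\text{on }\Omega .
\]
Let $\ell\in(0,\infty]$ be the length of the shortest closed geodesic of $\Omega$ which is contractible in $X$.

Norms $\|\cdot\|_p$ are taken in $L^p(\Omega,dv_\rho)$. Let $E$ be the Banach space of Beltrami differentials in $L^2\cap L^\infty$, extended by zero to $X$, and let $\cM:=\{\mu\in E:\|\mu\|_\infty<1\}$. Each $\mu\in\cM$ gives a quasiconformal map $W_\mu:X\to X_\mu$ and a configuration $(X_\mu,\Omega_\mu)$ with Schwarzian $\Phi_\mu$. We set
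\[
 q_\mu:=(\Phi_\mu\circ W_\mu)(\partial_zW_\mu)^2,\qquad
 \alpha_\mu:=\Bigl(\frac{\alpha}{1-|\mu|^2}\,\frac{\partial_zW_\mu}{\overline{\partial_zW_\mu}}\Bigr)\circ W_\mu^{-1}\quad(\alpha\in E).
\]
The anomaly $\SL(\Omega,\rho_\Omega,\rho_X)$ diverges. However, if $\mu$ is smooth and compactly supported in $\Omega$, its increment from $(X,\Omega)$ to $(X_\mu,\Omega_\mu)$ is an explicit finite integral $\cS(\mu)$; see Definition~\ref{def:S}. The right-hand side of~\eqref{eq:contour} is the differential of $\cS$ (Remark~\ref{rem:contour}). The next theorem says that the Schwarzian term is the only part of $\cS$ which can diverge when a square integrable deformation reaches the boundary.

\begin{theorem}[Finite Schwarzian variation]\label{thm:main}
For every configuration there is a real analytic function $\cE:\cM\to\mathbb R$ with the following properties.
\begin{enumerate}[(i)]
\item For $\mu\in\cM$ smooth and compactly supported,
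\[
 \cS(\mu)=\frac1{6\pi}\Re\int_\Omega\mu\,\Phi\,d^2z+\cE(\mu).
\]
Moreover, $\cE(\mu_n)\to\cE(\mu)$ whenever $\mu_n\to\mu$ in $L^2$ and $\sup_n\|\mu_n\|_\infty<1$.
\item If $\mu\in\cM$ and $\|\mu\|_\infty\le k<1$, then
\begin{equation}\label{eq:main}
 |\cE(\mu)|\le C_k\,(1+\ell^{-2})\,\|\mu\|_2^2 ,
\end{equation}
where $C_k$ depends only on $k$. The order $\ell^{-2}$ cannot be improved.
\item For $\mu\in\cM$ and $\alpha\in E$, the derivatives at $s=0\in\C$ are
\begin{align}
 \partial_s\cE(\mu+s\alpha)&=\frac1{12\pi}\int_\Omega\alpha\,(q_\mu-\Phi)\,d^2z,\label{eq:first}\\
 \partial_s\partial_{\bar s}\cE(\mu+s\alpha)&=\frac1{24\pi}\Bigl(\|\alpha_\mu\|^2_{{\rm WP},\Omega_\mu}-\|\alpha_\mu\|^2_{{\rm WP},X_\mu}\Bigr)\ge0 .\label{eq:second}
\end{align}
The Weil--Petersson norm of $X_\mu$ is read as zero in genus $0$ and $1$.
\end{enumerate}
\end{theorem}

\textbf{3. Applications.}
Theorem~\ref{thm:contour} gives a Ward identity for Liouville amplitudes in every genus and for every boundary vector field (Corollary~\ref{cor:ward}). Theorem~\ref{thm:main} determines exactly which $L^p$ classes of deformations keep the anomaly bounded.

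\begin{corollary}[Integrability threshold]\label{cor:threshold}
Let $1\le p\le\infty$, $\frac1p+\frac1{p'}=1$ and $0<k<1$. Then $\cS$ is bounded on
$\{\mu\in C_c^\infty:\|\mu\|_\infty\le k,\ \|\mu\|_p\le1\}$ if and only if $p\le2$ and $|\Phi|/\rho\in L^{p'}$. For $p=1$ this holds for every configuration.
\end{corollary}

Finally, when $\Omega$ is the complement of Weil--Petersson curves, the renormalized anomaly is itself finite. We show that Theorem~\ref{thm:main} then computes its increment for every $\mu\in\cM$ (Proposition~\ref{prop:WP}). We do not construct amplitudes for non-analytic boundaries, and we do not optimize $C_k$ in $k$.

\textbf{Related work.}
Ward identities in all genera are proved in~\cite{BGKRX}, with Schwarzian terms attached to analytic curves which cut the surface into genus-zero pieces. Differences of projective connections as differentials of a Liouville action, and the Weil--Petersson metric as its Hessian, go back to~\cite{ZT,TT03} for closed surfaces. For one Weil--Petersson curve on the sphere, the anomaly is a multiple of the universal Liouville action of Takhtajan--Teo~\cite{TT06}, or of the Loewner energy~\cite{Wang}; see also~\cite{MP}. In that case the first and second variations are due to~\cite{TT06}; see also~\cite{SW}. Luo~\cite{Luo} obtained the first variation for planar domains with several Weil--Petersson boundary curves, for harmonic Beltrami differentials on the complementary disks. For $C^{5,\alpha}$ boundaries, the same paper varies a renormalized volume inside the domain too, and there the Fuchsian connection appears. For one arbitrary planar Jordan curve and vector fields holomorphic near it, the Schwarzian arises as the derivative of the conformal restriction function~\cite{BJ,GQW}. To our knowledge, \eqref{eq:main} is new already for one rough curve on the sphere.

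Our proof borrows two classical devices. The two sides of a Fuchsian uniformization are deformed independently, following Bers and~\cite{McM,TT03}. Schwarzians are bounded by weighted $L^2$ averages of the dilatation, as in~\cite{AZ,Cui}. The new step is to compare the pulled-back Schwarzian $q_\mu$ with $\Phi$ at each hyperbolic scale. The roughness of the boundary cancels in this difference.

\textbf{Organization of the paper.}
Section~\ref{sec:prelim} fixes the conventions. Section~\ref{sec:variation} proves Theorem~\ref{thm:contour} and defines $\cS$. Section~\ref{sec:estimate} proves Theorem~\ref{thm:main}. The applications are in Section~\ref{sec:applications}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Admissible surfaces and amplitudes}

Let $\D$ be the unit disk and $\T$ its boundary. An analytic parametrization $\zeta_j:\T\to\partial_j\Sigma$ is \emph{incoming} if its conformal extension maps the outer side of $\T$ into $\Sigma$. A conformal metric $g$ is \emph{admissible} if $\zeta_j^*g=|dw|^2/|w|^2$ near $\T$. For a family of metrics we require this on a collar of fixed width. The filling $\widehat\Sigma$ is obtained by gluing a disk along each $\zeta_j$, and $\widehat g$ extends $g$ by $|dw|^2/|w|^2$ on the punctured disks.

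Amplitudes enter only in Corollary~\ref{cor:ward}, through the following result. Let $c_{\rm L}$ be the central charge, $\mathbf L_n,\widetilde{\mathbf L}_n$ the Virasoro operators, and $\mathcal D(\mathcal Q)$ the form domain of the Hamiltonian. A superscript $(j)$ indicates the tensor factor on which an operator acts.

\begin{proposition}[{\cite[Theorem~1.2]{BGKR}}]\label{prop:BGKR}
Let $\mathcal A_t$ be the Liouville amplitude of $(\Sigma_t^v,g_t)$, with fixed insertions satisfying the Seiberg bounds, and with $g_t=g$ outside a small neighborhood of $\partial\Sigma$. On $\mathcal D(\mathcal Q)^{\otimes b}$ we have, at $t=0$,
\[
 \partial_t\mathcal A_t=-\mathcal A_0\sum_{j,n}\Bigl([v_j]_n\mathbf L_n^{(j)}+\overline{[v_j]_n}\,\widetilde{\mathbf L}_n^{(j)}\Bigr)
 -c_{\rm L}\Bigl(\partial_t\SL(\Sigma^v_t,g_t,\widehat g)-\frac1{12}\sum_j\Re[v_j]_0\Bigr)\mathcal A_0 .
\]
\end{proposition}

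\subsection{Metrics of constant curvature}

We use the non-negative Laplacian $\Delta_h$, and $d^2z$ is Lebesgue measure. A conformal metric and its local density are denoted by the same letter. For $h=e^\sigma|dz|^2$, $h'=e^\omega h$ and $f$ conformal,
\begin{equation}\label{eq:T}
 K_{h'}dv_{h'}=(K_h+\Delta_h\omega)dv_h,\qquad
 T_{f^*h}=(T_h\circ f)f'^2+S_f,\qquad
 \partial_{\bar z}T_h=-\tfrac14e^\sigma\partial_zK_h .
\end{equation}
Also $T_h=0$ for the standard metrics of $\widehat\C$, $\C$ and $\D$.

Let $\Omega^{\rm b}$ be the compact bordered surface with interior $\Omega$. Its boundary is the \emph{ideal boundary} of $\Omega$. Uniformization gives boundary charts $z=x+\ii y$, $y\ge0$, in which $\rho=|dz|^2/y^2$. In particular $T_\rho$ is holomorphic up to the ideal boundary.

Call a smooth conformal metric $g=e^\sigma|dz|^2$ on $\Omega^{\rm b}$ \emph{cylindrical} if it is flat near the boundary and the boundary is geodesic. Admissible metrics are cylindrical. For such $g$ we have $\partial_y\sigma=0$ at $y=0$, and
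\[
 (|du|_g^2-4e^u)\,dv_g=\bigl(4y^{-1}\partial_y\sigma+|\nabla\sigma|^2\bigr)\,d^2z .
\]
Hence~\eqref{eq:R} converges.

\begin{lemma}\label{lem:smooth}
Let $\mu_t$ be a smooth family of smooth Beltrami differentials supported in a fixed compact subset of $\Omega$. View $h_t=\rho_{X_{\mu_t}}$ and $\rho_t=\rho_{\Omega_{\mu_t}}$ as metrics on $X$ and $\Omega$. Then $h_t$ can be chosen smooth in $t$, and $\rho_t$ is smooth in $t$. Near the ideal boundary, $\rho_t=e^{a_t}\rho$ with $y^{-2}a_t$ smooth in $(t,z)$ up to $y=0$. Moreover,
\begin{equation}\label{eq:area}
 \int_XK_{h_t}\,\partial_tdv_{h_t}=0,\qquad\int_\Omega\partial_tdv_{\rho_t}=0 .
\end{equation}
\end{lemma}

\begin{proof}
Both metrics are pull-backs of standard metrics by solutions of the Beltrami equation on universal covers. These solutions are smooth in $(t,z)$ where the coefficient is smooth~\cite{AB}. In a boundary chart $\rho_t=|w_t'|^2|dz|^2/(\operatorname{Im}w_t)^2$, with $w_t$ conformal and real on the real axis. Taylor expansion in $y$ gives the claim on $a_t$.

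The first identity in~\eqref{eq:area} is Gauss--Bonnet. For the second, apply Gauss--Bonnet to $\rho_t$ and $\rho$ on an exhaustion of $\Omega$. The difference of the areas is a boundary integral of $\frac12\partial_na_t=O(y)$. So $\int_\Omega(dv_{\rho_t}-dv_\rho)=0$.
\end{proof}

\subsection{Quasiconformal deformations}\label{sec:qc}

Let $\widetilde X\in\{\widehat\C,\C,\D\}$ be the universal cover of $X$, and $\widetilde\Omega$ the preimage of $\Omega$. In genus zero we arrange that $\infty\notin\Omega$, so that always $\widetilde\Omega\subset\C$. A universal covering of a component of $\Omega$ by $\D$ lifts to a map $J:\D\to\widetilde\Omega$. By~\eqref{eq:T}, $\Phi=S_J$ in the coordinate of $\D$. The map $J$ is injective on hyperbolic balls of radius $\ell/2$. Hence it is univalent on $r\D$, where
\[
 r:=\min\{\tfrac12,\tanh(\ell/4)\},\qquad r^{-2}\le C(1+\ell^{-2}).
\]
The Kraus--Nehari inequality~\cite{Lehto} gives $|\Phi|\le Cr^{-2}\rho$.

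We use the same letter for a differential and its lifts, and write $\nu^*(z):=\overline{\nu(1/\bar z)}\,z^2/\bar z^2$. For $\mu,\nu\in\cM$, consider two quasiconformal maps of $\widehat\C$ fixing $0,1,\infty$. The map $w$ has coefficient $\mu$ on $\D$ and $\nu^*$ outside. The map $W$ has coefficient $\mu$ on $\widetilde X$, and $\nu^*$ outside if $\widetilde X=\D$. Then $\psi:=W\circ J\circ w^{-1}$ is holomorphic and locally univalent on $w(\D)$. Set
\begin{equation}\label{eq:q}
 q_{\mu,\nu}:=(S_\psi\circ w)(\partial_zw)^2 .
\end{equation}
This is unchanged if $w$ or $W$ is post-composed with a M\"obius map. It therefore descends to a measurable quadratic differential on $\Omega$. If $\nu=\mu$, then $w$ preserves $\D$ and $W$ preserves $\widetilde X$, so $q_{\mu,\mu}=q_\mu$.

By~\cite{AB}, normalized solutions depend holomorphically on the coefficient, locally in $C^0\cap W^{1,2}$. They converge in this topology when the coefficients converge almost everywhere with a common bound $k<1$. Let $\varphi$ be holomorphic near $w(\operatorname{supp}\chi)$, where $\chi$ is a smooth cutoff equal to $1$ near $w^{-1}(\xi)$. The Cauchy--Pompeiu formula gives
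\begin{equation}\label{eq:CP}
 \varphi(\xi)=\frac1{2\pi\ii}\int\frac{\varphi\circ w}{w-\xi}\,dw\wedge d\chi .
\end{equation}
Take $\varphi=\psi$, so that $\varphi\circ w=W\circ J$. It follows that $q_{\mu,\nu}\in L^1_{\rm loc}$ is holomorphic in $\mu$, anti-holomorphic in $\nu$, and continuous under almost everywhere convergence with a common bound $k<1$.

The complex structure $\mu+s\alpha$ has coefficient $s\alpha_\mu+O(s^2)$ relative to $X_\mu$. For a quadratic differential $\phi$ on $\Omega_\mu$, a change of variables gives
\begin{equation}\label{eq:change}
 \int_{\Omega_\mu}\alpha_\mu\,\phi\,d^2z=\int_\Omega\alpha\,(\phi\circ W_\mu)(\partial_zW_\mu)^2\,d^2z .
\end{equation}

On a hyperbolic surface $Y$, let $P_Y$ be the orthogonal projection of $L^2(dv_{\rho_Y})$ onto the harmonic Beltrami differentials $\overline\phi/\rho_Y$, with $\phi$ holomorphic. The Weil--Petersson norm is $\|\beta\|_{{\rm WP},Y}:=\|P_Y\beta\|_{L^2}$. Let $\beta$ be bounded and square integrable on $Y$. Let $h_s$ be conformal on the covering disk, with coefficient $(s\beta+O(s^2))^*$ outside. The derivative of the Bers embedding is
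\begin{equation}\label{eq:Bers}
 \partial_{\bar s}S_{h_s}(z)\big|_{s=0}=-\frac6\pi\int_\D\frac{\overline{\beta(\xi)}}{(1-z\bar\xi)^4}\,d^2\xi=-\frac12\rho_Y\overline{P_Y\beta}\,(z);
\end{equation}
see~\cite{Kra,TT06}.

\section{The Schwarzian variation of the anomaly}\label{sec:variation}

\subsection{Analytic boundaries}

We start from the classical variation of the anomaly under a change of metric.

\begin{lemma}\label{lem:var}
Let $h_t$ and $h'_t=e^{\omega_t}h_t$ be smooth families of metrics on a compact oriented surface $M$, with $h_t$ independent of $t$ near $\partial M$. At a given time, write $h=e^\sigma|dz|^2$, and write the trace-free part of $\dot h$ as $e^\sigma(\bar\beta\,dz^2+\beta\,d\bar z^2)$. Then
\begin{align*}
 \partial_t\SL(M,h_t,h'_t)={}&\frac1{6\pi}\Re\int_M\beta\,(T_{h'}-T_h)\,d^2z\\
 &+\frac1{48\pi}\int_M\bigl(K_{h'}\partial_tdv_{h'}-K_h\partial_tdv_h\bigr)+\frac1{48\pi}\int_{\partial M}\dot\omega\,\partial_n\omega\,ds .
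\end{align*}
Here $\beta$ is the Beltrami differential of the variation of the complex structure.
\end{lemma}

\begin{proof}
We treat three kinds of variation separately. Varying $\omega$ gives
\begin{equation}\label{eq:green}
 \frac1{48\pi}\int_M\bigl(\langle d\omega,d\dot\omega\rangle+K_h\dot\omega\bigr)dv_h
 =\frac1{48\pi}\int_M\dot\omega K_{h'}dv_{h'}+\frac1{48\pi}\int_{\partial M}\dot\omega\,\partial_n\omega\,ds .
\end{equation}
A variation $\dot h=ah$ gives
\[
 \frac1{48\pi}\int\omega\,\Delta_ha\,dv_h=\frac1{48\pi}\int a\,(K_{h'}dv_{h'}-K_hdv_h).
\]
A trace-free variation $\tau$ preserves $dv_h$ and changes $K_h$ by $\nabla^i\nabla^j\tau_{ij}$. It gives
\[
 \frac1{96\pi}\int\tau^{ij}\,(2\nabla_i\nabla_j\omega-\partial_i\omega\,\partial_j\omega)\,dv_h .
\]
Now $\tau^{zz}=4e^{-\sigma}\beta$ and $2\nabla_z\nabla_z\omega-(\partial_z\omega)^2=2(T_{h'}-T_h)$. The three contributions add up to the claim.
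\end{proof}

Let $h_t$ be a smooth family of cylindrical metrics, independent of $t$ near the ideal boundary. Apply Lemma~\ref{lem:var} to $h_t$ and $\rho_t=e^{u_t}h_t$ on an exhaustion. By Lemma~\ref{lem:smooth}, $\dot u\,\partial_nu=O(y)$, and the terms containing $\partial_tdv_{\rho_t}$ integrate to zero. Hence
\begin{equation}\label{eq:Rvar}
 \partial_t\cR(\Omega^{\rm b},h_t)=\frac1{6\pi}\Re\int_\Omega\beta\,(T_\rho-T_h)\,d^2z-\frac1{48\pi}\int_\Omega K_h\,\partial_tdv_h .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:contour}]
Extend $v$ to a smooth $(1,0)$ vector field $V$ on $\widehat\Sigma$, and let $\phi_t:\Sigma\to\Sigma_t^v$ be the flow of $V+\overline V$. The metrics $h_t=\phi_t^*g_t$ equal $g$ near $\partial\Sigma$, and $\beta=\partial_{\bar z}V$ at $t=0$. Write $\phi_t^*\widehat g=e^{\omega_t}h_t$. Since $\omega_0=0$, at $t=0$ we have
\[
 \partial_t\SL(\Sigma_t^v,g_t,\widehat g)=\frac1{48\pi}\int_\Sigma K_g\bigl(\operatorname{div}_g(V+\overline V)\,dv_g-\partial_tdv_{h_t}\bigr).
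\]
The curvature $K_g$ vanishes near $\partial\Sigma$. Integration by parts and~\eqref{eq:T} give
\[
 \int_\Sigma K_g\operatorname{div}_g(V+\overline V)\,dv_g=8\Re\int_\Sigma V\,\partial_{\bar z}(T_g-T_{\rho_\Sigma})\,d^2z .
\]
Subtract~\eqref{eq:Rvar}. The terms containing $\partial_tdv_{h_t}$ cancel, and Stokes' formula gives
\[
 \partial_t(\SL-\cR)=\frac1{6\pi}\Re\int_\Sigma\partial_{\bar z}\bigl(V(T_g-T_{\rho_\Sigma})\bigr)d^2z
 =2\Re\,\frac{\ii}{24\pi}\sum_j\oint_{\partial_j\Sigma}v\,(T_g-T_{\rho_\Sigma})\,dz .
\]
Since the contour integral is complex linear in $v$, the operator $\mathcal D_v$ removes the symbol $2\Re$. As in~\cite{WX}, in the chart $w=\zeta_j^{-1}$ we have $T_g-S_{\zeta_j^{-1}}=\frac1{2w^2}$. This term contributes $\frac{\ii}{24\pi}(-\pi\ii[v_j]_0)=\frac1{24}[v_j]_0$, which proves~\eqref{eq:contour}.
\end{proof}

\subsection{The relative anomaly of a configuration}

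For $\mu\in\cM$ smooth and compactly supported, and $h=e^\sigma|dz|^2$, put $h^{[\mu]}:=e^\sigma|dz+\mu\,d\bar z|^2$. This metric is conformal for the deformed structure, and equals $h$ outside $\operatorname{supp}\mu$.

\begin{definition}[Relative anomaly]\label{def:S}
We set
\[
 \cS(\mu):=\SL\bigl(X,\rho_X^{[\mu]},\rho_{X_\mu}\bigr)-\SL\bigl(\Omega,\rho_\Omega^{[\mu]},\rho_{\Omega_\mu}\bigr)
 +\Bigl[\SL\bigl(\Omega,\rho_\Omega^{[\mu]},\rho_X^{[\mu]}\bigr)-\SL(\Omega,\rho_\Omega,\rho_X)\Bigr].
\]
The bracket denotes the integral of the difference of the two integrands, which vanishes outside $\operatorname{supp}\mu$.
\end{definition}

The second term converges by Lemma~\ref{lem:smooth}. The expression is what the cocycle identity for $\SL$ gives for the difference $\SL(\Omega_\mu,\rho_{\Omega_\mu},\rho_{X_\mu})-\SL(\Omega,\rho_\Omega,\rho_X)$. In genus $0$ and $1$ the metric $\rho_X$ is not unique. The possible choices form a connected set, so by Lemma~\ref{lem:var} the choice does not affect $\cS$.

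\begin{proposition}\label{prop:dS}
For smooth compactly supported $\mu\in\cM$ and $\alpha$,
\begin{equation}\label{eq:dS}
 \partial_t\cS(\mu+t\alpha)\big|_{t=0}=\frac1{6\pi}\Re\int_\Omega\alpha\,q_\mu\,d^2z .
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:var} to the three terms, with $\beta=\alpha_\mu$. The boundary term is $O(y^3)$ in the second one. It vanishes in the third, where $\omega$ does not depend on $t$. The contributions of $\rho_X^{[\mu]}$ and $\rho_\Omega^{[\mu]}$ each occur twice, with opposite signs. The area terms of $\rho_{X_\mu}$ and $\rho_{\Omega_\mu}$ vanish by~\eqref{eq:area}. What remains is $\frac1{6\pi}\Re\int\alpha_\mu\Phi_\mu\,d^2z$. Now use~\eqref{eq:change}.
\end{proof}

\begin{remark}[Contour form]\label{rem:contour}
Let $\zeta_j:\overline\D\to X$ be topological embeddings, conformal in $\D$, with disjoint images. Let $\Sigma$ be the complement of the open disks, and $\Omega:=X\setminus\bigcup_j\zeta_j(\T)$. If $V$ is smooth on $X$ and equals a holomorphic field $v$ near the curves, then~\eqref{eq:dS} and Stokes' formula give
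\[
 \partial_s\cS(s\,\partial_{\bar z}V)\big|_{s=0}=\frac{\ii}{24\pi}\sum_j\Bigl(\oint_{\gamma_j'}v\,\Phi\,dz-\oint_{\gamma_j''}v\,\Phi\,dz\Bigr).
\]
Here $\gamma_j'\subset\Sigma^\circ$ and $\gamma_j''\subset\zeta_j(\D)$ are contours close to $\zeta_j(\T)$, with the same orientation. On $\zeta_j(\D)$ we have $T_{\rho_\Omega}=S_{\zeta_j^{-1}}$. For analytic curves the two contours may be merged, and we obtain the right-hand side of~\eqref{eq:contour}.
\end{remark}

\section{Finite deformations}\label{sec:estimate}

In this section all dilatations are bounded by $k<1$, and $C,\varepsilon$ denote positive constants which depend only on $k$.

\subsection{A local estimate}

For a quasiconformal map $f$ of $\widehat\C$ with coefficient $\kappa$, put
\[
 m(f)^2:=\int_\C\frac{|\kappa|^2}{(1+|z|^2)^2}\,d^2z .
\]

\begin{lemma}\label{lem:rigid}
There is $p=p(k)>2$ such that the following holds. If $m=m(f)\le\varepsilon$, then after post-composition with a M\"obius map,
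\[
 \|f-\id\|_{W^{1,2}(\D)}\le Cm,\qquad\|f-\id\|_{L^\infty(\D)}\le Cm^{2/p}.
\]
\end{lemma}

\begin{proof}
We recall the estimates for principal solutions~\cite{AIM}, with norms taken for Lebesgue measure. For a coefficient $\kappa_0$ supported in $4\D$, the principal solution is $F=\id+\mathsf C\eta$, where $\eta=\kappa_0(1+\mathsf B\eta)$ and $\mathsf C,\mathsf B$ are the Cauchy and Beurling transforms. The operator $\mathsf B$ is an isometry of $L^2$, and has norm less than $1/k$ on $L^p$ for some $p>2$. Hence
\[
 \|\nabla(F-\id)\|_{L^2(\C)}+\|F-\id\|_{L^2(4\D)}\le C\|\kappa_0\|_{L^2},\qquad
 \|F-\id\|_{L^\infty(\C)}\le C\|\kappa_0\|_{L^2}^{2/p}.
\]
Also $|F-\id|\le C\|\kappa_0\|_{L^2}$ at distance at least $\frac16$ from the support.

Write $f=f_2\circ f_1$, where $f_1$ is the principal solution for $\kappa1_{4\D}$. For $\varepsilon$ small, $|f_1-\id|\le\frac12$ on $\C$. The coefficient $\kappa_2$ of $f_2$ then vanishes on $3\D$, and
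\[
 \int\frac{|\kappa_2|^2}{|z|^4}\,d^2z=\int_{|z|>4}\frac{|\kappa|^2|f_1'|^2}{|f_1|^4}\,d^2z
 \le C\int_{|z|>4}\frac{|\kappa|^2+|f_1'-1|^2}{|z|^4}\,d^2z\le Cm^2 .
\]
Choose the M\"obius map so that $1/f_2(1/z)$ is a principal solution. Its coefficient is supported in $\frac13\overline\D$ and has $L^2$ norm at most $Cm$. So $|1/f_2(1/z)-z|\le Cm$ for $|z|\ge\frac12$. This gives $|f_2-\id|\le Cm$ on $2\D$, and then $|f_2'-1|\le Cm$ on $\frac32\D\supset f_1(\D)$. Conclude with $f-\id=(f_2-\id)\circ f_1+(f_1-\id)$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $J:\D\to\C$ be univalent, with $J(0)=0$ and $J'(0)=1$. Let $w,W$ be quasiconformal maps of $\widehat\C$ such that $\psi=W\circ J\circ w^{-1}$ is conformal on $w(\D)$. Put
\[
 q=(S_\psi\circ w)(\partial_zw)^2,\qquad m=m(w)+m(W),\qquad B=\tfrac1{10}\D .
\]
For every bounded function $\alpha$,
\begin{align}
 \int_B|\alpha|\,|q-S_J|\,d^2z&\le C\bigl(\|\alpha\|_{L^2(B)}\,m+\|\alpha\|_\infty m^2\bigr),\label{eq:local1}\\
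 \int_B|\alpha|^2\,w^*dv_{\rho_{w(\D)}}&\le C\bigl(\|\alpha\|_{L^2(B)}^2+\|\alpha\|_\infty^2m^2\bigr).\label{eq:local2}
\end{align}
\end{lemma}

\begin{proof}
Suppose first that $m>\varepsilon$. By quasiconformal distortion, $w(B)$ has bounded hyperbolic diameter in $w(\D)$, hence bounded hyperbolic area. This gives~\eqref{eq:local2}. The Kraus--Nehari inequality on simply connected domains~\cite{Lehto} gives $|S_\psi|\le3\rho_{w(\D)}$. Hence $\int_B(|q|+|S_J|)\,d^2z\le C\le C\varepsilon^{-2}m^2$, which gives~\eqref{eq:local1}.

Now let $m\le\varepsilon$, and normalize $w$ and $W$ by Lemma~\ref{lem:rigid}. We may assume $|w-\id|\le\frac1{100}$ on $\D$. Then $\rho_{w(\D)}\le C$ on $w(B)$, and~\eqref{eq:local2} follows from $|\partial_zw|^2\le2+2|\partial_zw-1|^2$.

By Koebe's theorem, $J(\frac13\D)\subset\D$, and $|J'|$ is bounded above and below on $\frac12\D$. Therefore the function
\[
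 (\psi-J)\circ w=(W-\id)\circ J+(J-J\circ w)
\]
has norm at most $Cm$ in $L^2(\frac13\D)$. Apply~\eqref{eq:CP} to $\varphi=\psi-J$, with $\chi$ supported in $\frac13\D$ and equal to $1$ on $\frac14\D$. Since $\|dw\|_{L^2(\D)}\le C$, the Cauchy--Schwarz inequality gives $|\psi-J|\le Cm$ on $\frac15\D$. For $\varepsilon$ small, Cauchy's estimates then give $|S_\psi-S_J|\le Cm$ on $\frac16\D\supset w(B)$. The function $S_J$ is bounded and Lipschitz there. From
\[
 q-S_J=(S_\psi\circ w-S_J)+(S_\psi\circ w)\bigl((\partial_zw)^2-1\bigr)
\]
we obtain, on $B$,
\[
 |q-S_J|\le C\bigl(m+|w-\id|+|\partial_zw-1|\bigr)+C|\partial_zw-1|^2 .
\]
The first term has $L^2$ norm at most $Cm$. The second has $L^1$ norm at most $Cm^2$.
\end{proof}

\subsection{Summation over the surface}

\begin{proposition}\label{prop:global}
For $\mu,\nu\in\cM$ there is a function $\fm=\fm_{\mu,\nu}\ge0$ on $\Omega$ with the following properties. At each point it is a seminorm in $(\mu,\nu)$, and
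\[
 \|\fm\|_2\le C(\|\mu\|_2+\|\nu\|_2).
\]
If $\alpha\in E$ and $A$ is the hyperbolic $1$-neighborhood of its support, then
\begin{equation}\label{eq:global}
 \int_\Omega|\alpha|\,|q_{\mu,\nu}-\Phi|\,d^2z\le Cr^{-2}\Bigl(\|\alpha\|_2\|\fm\|_{L^2(A)}+\|\alpha\|_\infty\|\fm\|^2_{L^2(A)}\Bigr).
\end{equation}
Moreover, $\alpha_\mu$ is square integrable on $\Omega_\mu$.
\end{proposition}

\begin{proof}
\emph{Step 1: an invariant kernel.}
Let $U\subset\C$ be either $\widetilde\Omega$ or the covering disk of a component of $\Omega$. Let $\rho$ be the lifted metric, and put
\[
 \lambda:=2r\rho^{-1/2},\qquad
 \mathsf K(a,\xi):=\min\Bigl\{1,\frac{\lambda(a)^2\lambda(\xi)^2}{|a-\xi|^4}\Bigr\}\qquad(a,\xi\in U).
\]
The kernel $\mathsf K$ is symmetric. It is invariant under the deck group, which consists of M\"obius maps.

Let $J:\D\to U$ be the universal covering of a component, with $J(0)=a$. It is univalent on $r\D$, and $\lambda(J(z))=r(1-|z|^2)|J'(z)|$. By Koebe's theorems, $U$ contains the disk of center $a$ and radius $\lambda(a)/8$, and $\lambda$ is comparable to $\lambda(a)$ on that disk. Splitting the integral at this disk gives
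\begin{equation}\label{eq:schur}
 \int_U\mathsf K(a,\xi)\lambda(\xi)^{-2}\,d^2\xi\le C .
\end{equation}
Exchanging the roles of $a$ and $\xi$ gives $\lambda(\xi)\le C(\lambda(a)+|a-\xi|)$, and therefore
\begin{equation}\label{eq:kernel}
 \frac{\lambda(a)^2}{(\lambda(a)^2+|a-\xi|^2)^2}\le C\,\mathsf K(a,\xi)\lambda(\xi)^{-2}.
\end{equation}
For $x\in\Omega$, define
\[
 \fm(x)^2:=\sum_U\int_U\mathsf K(a,\xi)\bigl(|\mu|^2+|\nu|^2\bigr)(\xi)\,\lambda(\xi)^{-2}\,d^2\xi .
\]
The sum is over the two choices of $U$ above $x$, and $a\in U$ is any lift of $x$. We have $dv_\rho=4r^2\lambda^{-2}d^2z$. Unfolding, symmetry and~\eqref{eq:schur} give $\|\fm\|_2^2\le C(\|\mu\|_2^2+\|\nu\|_2^2)$.

\emph{Step 2: rescaling.}
Center the covering disk at $x$. Let $J,w,W$ be as in Section~\ref{sec:qc}, and let $a=J(0)$. Lemma~\ref{lem:local} applies to
\[
 J_x(z)=\frac{J(rz)-a}{rJ'(0)},\qquad w_x(z)=w(rz),\qquad W_x(z)=W\bigl(a+rJ'(0)z\bigr).
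\]
We claim that $m(w_x)+m(W_x)\le C\fm(x)$. Since $r|J'(0)|=\lambda(a)$,
\[
 m(W_x)^2=\int_\C|\kappa_W(\xi)|^2\frac{\lambda(a)^2}{(\lambda(a)^2+|a-\xi|^2)^2}\,d^2\xi ,
\]
where $\kappa_W$ is the coefficient of $W$. The part of this integral over $\widetilde\Omega$ is bounded by~\eqref{eq:kernel}. If $\widetilde X=\D$, there is also the part carried by $\nu^*$. After reflection in $\T$, it is at most
\[
 \int_{\widetilde\Omega}|\nu(\xi)|^2\frac{\lambda(a)^2}{|1-\bar\xi a|^4}\,d^2\xi .
\]
As $|1-\bar\xi a|\ge\max\{|a-\xi|,1-|a|\}$ and $1-|a|\ge\lambda(a)/8$, the bound~\eqref{eq:kernel} applies again. The same argument with $U=\D$ and $a=0$ bounds $m(w_x)$.

\emph{Step 3: averaging.}
Let $B_x=\frac r{10}\D$ in the covering disk centered at $x$. Its hyperbolic area $\mathsf a$ does not depend on $x$ and is comparable to $r^2$. For $h\ge0$ on $\Omega$, unfolding gives
\[
 \int_\Omega h\,dv_\rho=\frac1{\mathsf a}\int_\Omega\Bigl(\int_{B_x}h\,dv_\rho\Bigr)dv_\rho(x).
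\]
By~\eqref{eq:local1} and Step 2,
\[
 \int_{B_x}|\alpha|\,|q_{\mu,\nu}-\Phi|\,d^2z\le C\Bigl(\frac1{\mathsf a}\int_{B_x}|\alpha|^2dv_\rho\Bigr)^{1/2}\fm(x)+C\|\alpha\|_\infty\fm(x)^2 ,
\]
and the left-hand side vanishes for $x\notin A$. Integration in $x$ and Cauchy--Schwarz give~\eqref{eq:global}. For the last assertion take $\nu=\mu$, and average~\eqref{eq:local2} in the same way. This suffices because $\rho_{\Omega_\mu}$ is smaller than the hyperbolic metric of $w(r\D)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Proposition~\ref{prop:global}, we may define
\[
 \Theta_{\mu,\nu}(\alpha):=\int_\Omega\alpha\,(q_{\mu,\nu}-\Phi)\,d^2z,\qquad
 \mathcal F(\mu,\nu):=\frac1{6\pi}\int_0^1\Theta_{t\mu,t\nu}(\mu)\,dt,\qquad
 \cE(\mu):=\Re\mathcal F(\mu,\mu).
\]
The bound~\eqref{eq:global} gives
\begin{equation}\label{eq:Fbound}
 |\mathcal F(\mu,\nu)|\le Cr^{-2}(\|\mu\|_2+\|\nu\|_2)^2 ,
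\end{equation}
which proves~\eqref{eq:main}.

\paragraph{Analyticity.}
For compactly supported $\alpha$, the function $\Theta_{\mu,\nu}(\alpha)$ is holomorphic in $(\mu,\bar\nu)$ by Section~\ref{sec:qc}. For general $\alpha\in E$, it is a pointwise limit of such functions, which are locally uniformly bounded by~\eqref{eq:global}. It is also linear and bounded in $\alpha$. So it is holomorphic in $(\alpha,\mu,\bar\nu)$. Hence $\mathcal F$ is holomorphic in $(\mu,\bar\nu)$, and $\cE$ is real analytic.

\paragraph{Continuity and first variation.}
Let $\mu_n\to\mu$ and $\alpha_n\to\alpha$ in $L^2$, with $\|\mu_n\|_\infty\le k$ and $\|\alpha_n\|_\infty$ bounded. We claim that
\begin{equation}\label{eq:cont}
 \Theta_{\mu_n,\mu_n}(\alpha_n)\to\Theta_{\mu,\mu}(\alpha).
\end{equation}
Passing to subsequences, we may assume convergence almost everywhere. Then $q_{\mu_n}\to q_\mu$ in $L^1_{\rm loc}$, so the integrals over compact sets converge. By the seminorm property, $\fm_{\mu_n,\mu_n}\to\fm_{\mu,\mu}$ in $L^2$. Thus~\eqref{eq:global} shows that the integrals outside a large compact set are uniformly small. This proves~\eqref{eq:cont}.

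Dominated convergence in $t$ now gives the continuity statement in (i). The identity in (i) follows by integrating~\eqref{eq:dS} along $t\mu$, since $\cS(0)=0$. By~\eqref{eq:dS} we also have
\[
 \cE(\mu+\alpha)-\cE(\mu)=\frac1{6\pi}\Re\int_0^1\Theta_{\mu+t\alpha,\mu+t\alpha}(\alpha)\,dt
\]
when $\mu,\mu+\alpha\in\cM$ are smooth and compactly supported. Every element of $\cM$ is an $L^2$ limit of such differentials with no larger supremum norm. By~\eqref{eq:cont}, the identity holds throughout $\cM$. This proves~\eqref{eq:first}.

\paragraph{Second variation.}
By~\eqref{eq:first} and holomorphy in the first index, the left-hand side of~\eqref{eq:second} equals $\frac1{12\pi}\partial_{\bar s}\Theta_{\mu,\mu+s\alpha}(\alpha)$ at $s=0$. The integrand is anti-holomorphic in $s$ with values in $L^1_{\rm loc}$, and it is bounded in $L^1$. So we may differentiate under the integral.

Let $w,W,\psi$ correspond to $(\mu,\mu)$. The maps for $(\mu,\mu+s\alpha)$ are $h_s\circ w$ and $H_s\circ W$. Here $h_s$ is conformal on $\D$, with coefficient $(s\alpha_\mu+O(s^2))^*$ outside. The same is true of $H_s$ in genus at least two, and otherwise $H_s=\id$. By the chain rule,
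\[
 q_{\mu,\mu+s\alpha}=\Bigl(\bigl(S_\psi+(S_{H_s}\circ\psi)\psi'^2-S_{h_s}\bigr)\circ w\Bigr)(\partial_zw)^2 .
\]
Since $\alpha_\mu\in L^2$, formulas~\eqref{eq:Bers} and~\eqref{eq:change} give
\[
 \partial_{\bar s}\Theta_{\mu,\mu+s\alpha}(\alpha)\big|_{s=0}=\frac12\int_{\Omega_\mu}\alpha_\mu\Bigl(\rho_{\Omega_\mu}\overline{P_{\Omega_\mu}\alpha_\mu}-\rho_{X_\mu}\overline{P_{X_\mu}\alpha_\mu}\Bigr)d^2z ,
\]
with the last term omitted in genus $0$ and $1$. This is the identity in~\eqref{eq:second}.

For its sign, note that $\|\beta\|_{{\rm WP},Y}$ is the supremum of $|\int\beta\phi\,d^2z|$ over holomorphic $\phi$ on $Y$ with $\int_Y|\phi|^2\rho_Y^{-1}d^2z\le1$. By the Schwarz lemma $\rho_{X_\mu}\le\rho_{\Omega_\mu}$. So every competitor on $X_\mu$ restricts to a competitor on $\Omega_\mu$.

\paragraph{Sharpness in $\ell$.}
Take $X=\widehat\C$ and $\Omega=\{1<|z|<e^L\}$. In the coordinate $\xi=\log z$,
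\[
 \rho=\frac{(\pi/L)^2\,|d\xi|^2}{\sin^2(\pi\Re\xi/L)},\qquad\ell=\frac{2\pi^2}L,\qquad\Phi=-\frac12\Bigl(1+\frac{\pi^2}{L^2}\Bigr).
\]
Let $\alpha$ be the indicator of $\{L/4<\Re\xi<3L/4\}$ in this coordinate, and let $0<t<1$. On that set $W_{t\alpha}$ is $(\xi+t\bar\xi)/(1-t)$ up to a constant, and elsewhere it is a translation. So $\Omega_{t\alpha}$ is the round annulus with parameter $L/(1-t)$. On the support of $\alpha$, which has Euclidean area $\pi L$, we get $q_{t\alpha}-\Phi=-\frac12((1-t)^{-2}-1)$. Integrating~\eqref{eq:first} and using $\|\alpha\|_2^2=4\pi^2/L$, we find
\[
 \cE(t\alpha)=-\frac{Lt^2}{12(1-t)}=-\frac{\pi^2}{12(1-t)}\,\ell^{-2}\,\|t\alpha\|_2^2 .
\]
This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Applications}\label{sec:applications}

\subsection{Ward identities in every genus}

\begin{corollary}\label{cor:ward}
In the setting of Proposition~\ref{prop:BGKR}, put $\mathcal A_t^{\rm ren}:=e^{c_{\rm L}\cR(\Sigma_t,g_t)}\mathcal A_t$. In every genus, and for every $v$ holomorphic near $\partial\Sigma$,
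\[
 \mathcal D_v\mathcal A^{\rm ren}=-\mathcal A_0^{\rm ren}\sum_{j=1}^b\Bigl(\sum_n[v_j]_n\mathbf L_n^{(j)}
 +\frac{\ii c_{\rm L}}{24\pi}\oint_{\partial_j\Sigma}v\,\bigl(S_{\zeta_j^{-1}}-T_{\rho_\Sigma}\bigr)\,dz\Bigr).
\]
\end{corollary}

\begin{proof}
Combine Proposition~\ref{prop:BGKR} for $v$ and $\ii v$. The operators $\widetilde{\mathbf L}_n$ cancel. The scalar term becomes $-c_{\rm L}$ times the left-hand side of~\eqref{eq:contour}.
\end{proof}

\subsection{The integrability threshold}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Let $p\le2$. On the given set $\|\mu\|_2\le1$, so $\cE$ is bounded. Hence $\cS$ is bounded if and only if $\Re\int\mu\Phi\,d^2z$ is. H\"older's inequality gives this when $\varphi:=|\Phi|/\rho$ is in $L^{p'}$. Since $\varphi$ is bounded, this always holds for $p=1$. If $\varphi\notin L^{p'}$, take
\[
 \mu=\tfrac12\,\frac{\overline\Phi}{|\Phi|}\,\frac{\varphi^{p'-1}1_K}{\|\varphi1_K\|_{p'}^{p'-1}}
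\]
with $K$ compact. As $K$ exhausts $\Omega$, we have $\|\mu\|_p=\frac12$, $\|\mu\|_\infty\to0$ and $\int\mu\Phi\,d^2z\to\infty$. Smoothing $\mu$ shows that $\cS$ is unbounded.

Now let $p>2$, and allow constants to depend on the configuration and on $p$. For $\mu\in E$ with $\|\mu\|_\infty\le\frac14$, the function $s\mapsto s^{-2}\mathcal F(s\mu,\bar s\mu)$ is holomorphic for $|s|<\frac1{2\|\mu\|_\infty}$. By~\eqref{eq:Fbound}, it is bounded by $C\|\mu\|_2^2$. The Schwarz lemma shows that $\cE(\mu)$ differs from its quadratic Taylor term by at most $C\|\mu\|_\infty\|\mu\|_2^2$. We also have $\|\mu\|_{{\rm WP},X}\le C\|\mu\|_\infty$. Hence, for harmonic $\mu$, formula~\eqref{eq:second} gives
\begin{equation}\label{eq:lower}
 \frac14\sum_{j=0}^3\cE(\ii^j\mu)\ge\Bigl(\frac1{24\pi}-C\|\mu\|_\infty\Bigr)\|\mu\|_2^2-C .
\end{equation}
Let $f$ be a proper holomorphic map from a component of $\Omega$ onto $\D$, such as an Ahlfors map. Near the ideal boundary, $f^*\rho_\D$ is comparable to $\rho$. For $\frac12<\tau<1$ and a small $\delta>0$, set
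\[
 \mu_\tau:=\delta\,\rho^{-1}\,\overline{f^*\phi_\tau},\qquad\phi_\tau:=(1-z)^{-2}\Bigl(\log\frac e{1-z}\Bigr)^{-\tau}dz^2 ,
\]
and extend $\mu_\tau$ by zero to the other components. For $1\le a<\infty$, the integral $\|\mu_\tau\|_a^a$ behaves like $\delta^a\int_0^{1/2}t^{-1}|\log t|^{-\tau a}dt$. So $\|\mu_\tau\|_\infty+\|\mu_\tau\|_p\le C\delta$, while $\|\mu_\tau\|_2$ is finite and tends to infinity as $\tau\downarrow\frac12$. For $\delta$ small, the right-hand side of~\eqref{eq:lower} tends to infinity.

By Theorem~\ref{thm:main}(i), the left-hand side remains unbounded when $\mu_\tau$ is multiplied by suitable smooth cutoffs. For compactly supported $\mu$ the linear terms cancel in the sum over $j$, so $\sum_j\cE(\ii^j\mu)=\sum_j\cS(\ii^j\mu)$. Thus $\cS$ is unbounded.
\end{proof}

\subsection{Weil--Petersson curves}

Let $\Omega=X\setminus\Gamma$, where $\Gamma$ is a finite union of disjoint Jordan curves. For a cylindrical metric $g$ on $\Omega^{\rm b}$, write $\rho_X=e^\omega g$ and set
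\[
 \cI(X,\Gamma):=\SL(\Omega,g,\rho_X)-\cR(\Omega^{\rm b},g)\in(-\infty,+\infty].
\]
If $g'=e^ag$ is also cylindrical, then $\partial_na=0$. By Green's formula, both terms decrease by $\SL(\Omega,g,g')$ when $g$ is replaced by $g'$. So $\cI$ does not depend on $g$.

View a curve $\gamma\subset\Gamma$ in a planar chart $z$ of an annular neighborhood, with $0$ inside $\gamma$. Let $F_+$ and $F_-$ be the Riemann maps from the two sides of $\T$ onto the two sides of $\gamma$, fixing $0$ and $\infty$ respectively. The curve is \emph{Weil--Petersson} if $F_\pm''/F_\pm'\in L^2$. By Schwarz reflection, $w=F_\pm^{-1}$ are boundary charts of $\Omega^{\rm b}$. In these charts, $\omega-2\log|F_\pm'|$ has finite Dirichlet energy near $\T$. Hence $\cI(X,\Gamma)$ is finite exactly when all the curves are Weil--Petersson.

In that case $S_{F_\pm}$ is square integrable for the hyperbolic metric~\cite[Chapter~2, Theorem~1.12]{TT06}. Near $\gamma$, the differential $\Phi+S_{F_\pm^{-1}}$ is the sum of a term bounded in the chart $z$ and a term bounded in the chart $w$. Therefore $|\Phi|/\rho\in L^2$.

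\begin{proposition}\label{prop:WP}
Suppose that the curves of $\Gamma$ are Weil--Petersson. For every $\mu\in\cM$, so are the curves of $\Gamma_\mu:=W_\mu(\Gamma)$, and
\begin{equation}\label{eq:WP}
 \cI(X_\mu,\Gamma_\mu)-\cI(X,\Gamma)=\frac1{6\pi}\Re\int_\Omega\mu\,\Phi\,d^2z+\cE(\mu).
\end{equation}
\end{proposition}

We need Green's formula across $\Gamma$. The matching of tangent angles in its proof is the idea behind the flow-line identity of Viklund and Wang~\cite{VW}.

\begin{lemma}\label{lem:green}
If the curves of $\Gamma$ are Weil--Petersson and $a\in C^\infty(X)$, then
\[
 \int_\Omega\bigl(\langle d\omega,da\rangle_g+K_ga\bigr)\,dv_g=\int_XK_{\rho_X}a\,dv_{\rho_X}.
\]
\end{lemma}

\begin{proof}
The functions $\log F_\pm'$ have finite Dirichlet energy, so their boundary values are in VMO. By the John--Nirenberg inequality, $F_\pm'$ belongs to the Hardy space $H^2$, and $|F_\pm'|$ satisfies a reverse H\"older inequality with exponent $2$ on arcs. In particular $\Gamma$ is rectifiable and has zero area.

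The identity holds for $a$ supported in $\Omega$. So we may assume that $a$ is supported near one curve $\gamma$. By Green's formula, the difference of the two sides is unchanged if we replace $\rho_X$ by $|dz|^2/|z|^2$ and $g$ by $|dw|^2/|w|^2$ near $\gamma$. Then both curvatures vanish. On the two sides of $\gamma$, the function $\omega/2=\log|wF_\pm'/F_\pm|$ has harmonic conjugate $\vartheta_\pm=\arg(wF_\pm'/F_\pm)$. Apply Stokes' formula on the curves $|w|=\text{const}$ and let $|w|\to1$. Since $F_\pm'\in H^2$, we obtain
\[
 \int_\Omega\langle d\omega,da\rangle_g\,dv_g=2\oint_\gamma(\vartheta_--\vartheta_+)\,da .
\]
Almost everywhere on $\gamma$, both $\vartheta_+$ and $\vartheta_-$ equal $\arg(\mathsf t/\ii z)$ modulo $2\pi$, where $\mathsf t$ is the unit tangent. They are in VMO of $\T$. By Cauchy--Schwarz and the reverse H\"older inequality, they are also in VMO for the arc length of $\gamma$. An integer-valued VMO function on a circle is constant~\cite{BN}. So $\vartheta_--\vartheta_+$ is constant, and the integral vanishes.
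\end{proof}

By the lemma, replacing $\rho_X$ by another choice $\rho_X'$ changes $\cI$ by $\SL(X,\rho_X,\rho_X')$, which is zero by Lemma~\ref{lem:var}.

\begin{proof}[Proof of Proposition~\ref{prop:WP}]
Denote the right-hand side of~\eqref{eq:WP} by $\cS(\mu)$. By Theorem~\ref{thm:main}(i), this extends Definition~\ref{def:S}.

First let $\mu$ be smooth and compactly supported. Then $W_{t\mu}$ is conformal near $\Gamma$, so the curves stay Weil--Petersson. Compute $\cI(X_{t\mu},\Gamma_{t\mu})$ with the metric $g^{[t\mu]}$. The function $\dot\omega$ is smooth on $X$. The proof of Lemma~\ref{lem:var} applies with Lemma~\ref{lem:green} in place of~\eqref{eq:green}, and gives no boundary term. Subtract~\eqref{eq:Rvar} and use~\eqref{eq:area}. The result is $\partial_t\cI=\frac1{6\pi}\Re\int\mu\,q_{t\mu}\,d^2z$, which proves~\eqref{eq:WP} in this case.

For general $\mu$, choose smooth compactly supported $\mu_n\to\mu$ in $L^2$ and almost everywhere, with $\|\mu_n\|_\infty\le\|\mu\|_\infty$. On each deformed surface use the cylindrical metric $g=\eta(d)\rho$. Here $d$ is the hyperbolic distance to the convex core, or to the center of the covering disk on a simply connected component. The fixed smooth function $\eta>0$ equals $1$ on $[0,1]$. For $d\ge2$ it equals $\cosh^{-2}d$, respectively $\sinh^{-2}d$. With this choice, $\cR$ is an affine function of the lengths of the geodesics bounding the cores, and $K_g$ is supported in $\{d\le2\}$.

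The maps $w,W,\psi$ of Section~\ref{sec:qc} converge locally uniformly, and so the covering groups converge. Hence $g$ and $\omega$ converge smoothly on compact subsets of the covering disks. It follows that $\cR$ and $\int K_g\omega\,dv_g$ converge. Fatou's lemma for the Dirichlet energy and Theorem~\ref{thm:main}(i) give
\begin{equation}\label{eq:lsc}
 \cI(X_\mu,\Gamma_\mu)\le\cI(X,\Gamma)+\cS(\mu).
\end{equation}
In particular, the curves of $\Gamma_\mu$ are Weil--Petersson.

Let $\check\mu$ be the coefficient of $W_\mu^{-1}$. It is square integrable on $\Omega_\mu$ by Proposition~\ref{prop:global}. Applying~\eqref{eq:lsc} at $(X_\mu,\Gamma_\mu)$ gives
\[
 \cI(X,\Gamma)\le\cI(X_\mu,\Gamma_\mu)+\cS'(\check\mu),
\]
where $\cS'$ is the relative anomaly based at $(X_\mu,\Omega_\mu)$. The path $t\check\mu$ corresponds on $X$ to the smooth path
\[
 \nu_t=\frac{(1-t)\mu}{1-t|\mu|^2}\in\cM ,
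\]
which runs from $\mu$ to $0$. By~\eqref{eq:first} and~\eqref{eq:change}, the derivatives of $\cS'(t\check\mu)$ and $\cS(\nu_t)$ both equal $\frac1{6\pi}\Re\int(\dot\nu_t)_{\nu_t}\Phi_{\nu_t}\,d^2z$. Hence $\cS'(\check\mu)=-\cS(\mu)$, and equality holds in~\eqref{eq:lsc}.
\end{proof}

\begin{thebibliography}{BGKRX}
\small
\bibitem[AB]{AB} L.~Ahlfors and L.~Bers, Riemann's mapping theorem for variable metrics, \emph{Ann. of Math.} 72 (1960).
\bibitem[AIM]{AIM} K.~Astala, T.~Iwaniec and G.~Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.
\bibitem[AZ]{AZ} K.~Astala and M.~Zinsmeister, Teichm\"uller spaces and BMOA, \emph{Math. Ann.} 289 (1991).
\bibitem[BGKR]{BGKR} G.~Baverez, C.~Guillarmou, A.~Kupiainen and R.~Rhodes, Semigroup of annuli in Liouville CFT, arXiv:2403.10914.
\bibitem[BGKRX]{BGKRX} G.~Baverez, C.~Guillarmou, A.~Kupiainen, R.~Rhodes and Y.~Xie, Virasoro conformal blocks and modular functor from Liouville CFT, arXiv:2610.03540.
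\bibitem[BJ]{BJ} G.~Baverez and A.~Jego, The CFT of SLE loop measures and the Kontsevich--Suhov conjecture, preprint, 2024.
\bibitem[BN]{BN} H.~Brezis and L.~Nirenberg, Degree theory and BMO, Part I, \emph{Selecta Math.} 1 (1995).
\bibitem[Cui]{Cui} G.~Cui, Integrably asymptotic affine homeomorphisms of the circle and Teichm\"uller spaces, \emph{Sci. China Ser. A} 43 (2000).
\bibitem[DKRV]{DKRV} F.~David, A.~Kupiainen, R.~Rhodes and V.~Vargas, Liouville quantum gravity on the Riemann sphere, \emph{Comm. Math. Phys.} 342 (2016).
\bibitem[GKRV]{GKRV} C.~Guillarmou, A.~Kupiainen, R.~Rhodes and V.~Vargas, Segal's axioms and bootstrap for Liouville theory, arXiv:2112.14859.
\bibitem[GQW]{GQW} M.~Gordina, W.~Qian and Y.~Wang, Infinitesimal conformal restriction and unitarizing measures for Virasoro algebra, preprint, 2024.
\bibitem[GRV]{GRV} C.~Guillarmou, R.~Rhodes and V.~Vargas, Polyakov's formulation of 2d bosonic string theory, \emph{Publ. Math. IH\'ES} 130 (2019).
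\bibitem[Kra]{Kra} I.~Kra, \emph{Automorphic forms and Kleinian groups}, Benjamin, 1972.
\bibitem[Leh]{Lehto} O.~Lehto, \emph{Univalent functions and Teichm\"uller spaces}, Springer, 1987.
\bibitem[Luo]{Luo} Y.~Luo, Renormalized volume, generalized Loewner energy, and Grunsky determinant of multiply connected domains, arXiv:2611.16503.
\bibitem[McM]{McM} C.~McMullen, The moduli space of Riemann surfaces is K\"ahler hyperbolic, \emph{Ann. of Math.} 151 (2000).
\bibitem[MP]{MP} S.~Maibach and E.~Peltola, Universality of the conformal anomaly, arXiv:2608.23201.
\bibitem[SW]{SW} J.~Sung and Y.~Wang, Quasiconformal deformation of the chordal Loewner driving function and first variation of the Loewner energy, arXiv:2305.08833.
\bibitem[TT03]{TT03} L.~Takhtajan and L.-P.~Teo, Liouville action and Weil--Petersson metric on deformation spaces, global Kleinian reciprocity and holography, \emph{Comm. Math. Phys.} 239 (2003).
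\bibitem[TT06]{TT06} L.~Takhtajan and L.-P.~Teo, Weil--Petersson metric on the universal Teichm\"uller space, \emph{Mem. Amer. Math. Soc.} 183 (2006).
\bibitem[VW]{VW} F.~Viklund and Y.~Wang, Interplay between Loewner and Dirichlet energies via conformal welding and flow-lines, \emph{Geom. Funct. Anal.} 30 (2020).
\bibitem[Wan]{Wang} Y.~Wang, Equivalent descriptions of the Loewner energy, \emph{Invent. Math.} 218 (2019).
\bibitem[WX]{WX} B.~Wu and S.~Xu, Ward identities: a geometric point of view and applications, arXiv:2608.11550.
\bibitem[ZT]{ZT} P.~Zograf and L.~Takhtajan, On uniformization of Riemann surfaces and the Weil--Petersson metric on Teichm\"uller and Schottky spaces, \emph{Math. USSR Sb.} 60 (1988).
\end{thebibliography}

\end{document}
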